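# Aperiodic orbits and elliptic islands in billiards on the sphere

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that elliptic islands need not cover the phase space of a spherical triangular billiard, or even be dense in it. Exactly four equilateral triangles have only periodic orbits. In all other rational ones, and in all but countably many irrational ones, the orbits with non-periodic code have positive linear measure. For the angle 4π/7 the islands miss an open set. In a two-parameter family of triangles, the generic member has infinitely many islands.

## 1 INTRODUCTION

This paper concerns a particle bouncing inside a geodesic triangle on the sphere. In a flat triangle with rational angles the motion stays on invariant surfaces, and in negative curvature it is hyperbolic. On the sphere the bounce map is a piecewise rotation, and the orbits sharing a periodic code form an elliptic island.

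Spina and Saraceno [1] found that all orbits are periodic in the equilateral triangles with angle ω = 2π/5, π/2, 2π/3, 4π/5. For the other equilateral triangles they concluded from numerical work that chains of ever smaller islands cover the phase space. Gutkin and Tabachnikov [2] later proved that spherical polygons have subexponential complexity. They noted that a finite reflection group makes all orbits periodic, and gave a polygon without periodic orbits. Open sets of 3-periodic orbits are treated in [3], and lunes in [4].

For related piecewise rotations, the complement of the islands is conjectured to have positive area [5, 6] and empty interior [6]. In the plane there are examples with families of invariant curves [7] and with infinitely many islands [8]. Outer billiards about regular N-gons have aperiodic points for N ≠ 3, 4, 6 [9]. To our knowledge, the picture proposed in [1] has been neither proved nor refuted.

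We show that the list of four triangles is complete, that the covering by islands fails, and that infinitely many islands do occur in suitable non-equilateral triangles. Section 2 describes trajectories as interfaces between positive and negative vertices. Subsection 3.1 classifies the completely periodic equilateral triangles. Subsection 3.2 constructs an open set without islands for ω = 4π/7, and subsection 3.3 treats general ω. Subsection 3.4 deals with non-equilateral triangles, and section 4 states what remains open.

## 2 THE MODEL

Consider a triangle on the unit sphere with angles less than π. As in [1], an oriented geodesic is labelled by its pole x, so that the points v with x·v > 0 lie on its left. We unfold a trajectory by reflecting the triangle at each bounce. The pole then stays fixed.

Give each vertex v of the unfolding the sign of x·v. The geodesic crosses an edge exactly when its ends have opposite signs. We write this edge as (u,v), with the positive (left) end first. If w is the third vertex of the triangle ahead, the next edge is

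$$(u,w)\ \text{ if } x\cdot w<0\ \ (\text{turn } L),\qquad (w,v)\ \text{ if } x\cdot w>0\ \ (\text{turn } R).\tag{1}$$

An unfolded trajectory is therefore an *interface* between positive and negative vertices. A similar description by level curves is used for tiling billiards [10].

The phase space consists of three lunes {x·u > 0 > x·v}, one for each side, each of area twice the length of that side. A phase point is *regular* if its orbit never meets a vertex. The other points lie on countably many great circles.

The *code* of a regular point is its two-sided sequence of turns. Two consecutive turns agree exactly when the particle returns to the side hit two bounces earlier. Hence the code is periodic if and only if the sequence of sides is periodic.

An *island* is a nonempty set consisting of all regular points of a lune with a given periodic code. We write 𝓔 for the set of regular points that lie in no island. Linear measure means one-dimensional Hausdorff measure.

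The following alternative appears in [1] and is standard for piecewise isometries [11].

**Lemma 1.** *Let g be a rotation that shifts the unfolded strip of an island by a period. If g has finite order, the island is an open polygon of periodic orbits. Otherwise the island is round: it lies between an open disc and its closure. The centre O is on the axis of g and is the only periodic point. The radius r < π/2 satisfies sin r = min |O·v|, taken over the vertices of the strip.*

*Proof.* The island is defined by the conditions $\epsilon_j\,x\cdot g^nv_j>0$ for all integers n, with finitely many vertices $v_j$ and signs $\epsilon_j$. If g has finite order, these are finitely many conditions.

Otherwise the powers of g are dense among the rotations about its axis. Choose O on the axis so that the island meets {x·O > 0}. The conditions force $\epsilon_j\,O\cdot v_j>0$. For each j they hold when dist(x,O) < arcsin $|O\cdot v_j|$ and fail when the distance is larger. Not all vertices lie on the axis, so r < π/2. ∎

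We also need the familiar fact that discs cannot pack a region. It follows from Sierpiński's theorem [12]: a compact interval cannot be partitioned into countably many closed sets of which at least two are nonempty.

**Lemma 2.** *Suppose that a phase point on the boundary of a round island D has a neighbourhood meeting no polygonal island. Then 𝓔 has positive linear measure.*

*Proof.* The closed discs of the round islands are countably many and have disjoint interiors, so they have countably many points of mutual contact. Consider short closed radial segments crossing ∂D inside the neighbourhood. All but countably many of them avoid the contact points and contain only countably many non-regular points.

If such a segment missed 𝓔, it would be partitioned into its intersections with closed discs and countably many single points. This contradicts Sierpiński's theorem. The radial projection onto ∂D of the nearby part of 𝓔 therefore covers an arc, up to a countable set. This projection is Lipschitz. ∎

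Finally we fix coordinates near a vertex V. Given a unit vector c ⊥ V and 0 < t < π/2, put $O_t=\sin t\,V+\cos t\,c$. In polar coordinates (ρ,φ) about $O_t$, with φ = 0 towards c,

$$x\cdot V=\sin t\cos\rho-\cos t\sin\rho\cos\varphi .\tag{2}$$

The disc of radius t about $O_t$ touches the circle x·V = 0 at c.

## 3 TRIANGULAR BILLIARDS

Until subsection 3.4 the triangle is equilateral, with angle ω ∈ (π/3, π). Put κ = 2cos ω. The side a satisfies cos a = κ/(2−κ). Projecting w onto the plane of u and v shows that its mirror image in the side uv is

$$w'=\kappa(u+v)-w.\tag{3}$$

The two turns therefore act on the column (u,v,w) by

$$L=\begin{pmatrix}1&0&0\\0&0&1\\ \kappa&-1&\kappa\end{pmatrix},\qquad R=\begin{pmatrix}0&0&1\\0&1&0\\-1&\kappa&\kappa\end{pmatrix}.\tag{4}$$

A product of these matrices has the same trace and order as the rotation that shifts the corresponding strip. Multiplying out gives

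$$\operatorname{tr}L=1+\kappa,\quad \operatorname{tr}RL=(1+\kappa)^2-1,\quad \operatorname{tr}R^2L^2=(\kappa+\kappa^2)^2-1.\tag{5}$$

The triple (x·u, x·v, x·w) can be prescribed up to a positive factor. By (1) and (4), each triple below returns to itself after the indicated turns, so the corresponding island exists.

| Triple | Turns | Range | Code in [1] |
|---|---|---|---|
| (1, −1, 1) | RL | all κ | + + + |
| (1−2/κ, −1, −1) | L | κ < 0 | + − |
| (1, −1, −1−2/κ) | LLRR | κ > 0 | + + − − |

We call the first strip the *zigzag* Z. Its triangles are $p_np_{n+1}p_{n+2}$, where

$$p_n=(\cos r\cos nm,\ \cos r\sin nm,\ (-1)^n\sin r),$$

$$2\cos m=1+\kappa,\qquad \cos^2r=\frac4{(2-\kappa)(3+\kappa)}.$$

Indeed, these vectors obey (3), and $p_n\cdot p_{n+1}=p_n\cdot p_{n+2}=\cos a$. The isometry σ taking $p_n$ to $p_{n+1}$ sends O = (0,0,1) to −O, and $-\sigma^{-1}$ is the rotation about O by θ = π − m. With V = p₀ and c = (−sin r, 0, cos r) we have $O=O_r$, and (2) gives

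$$(-1)^n\,x\cdot p_n=\sin r\cos\rho-\cos r\sin\rho\cos(\varphi+n\theta).\tag{6}$$

Let D be the open disc of radius r about O.

Suppose that ω = 2πp/k in lowest terms. A fan of k triangles about a vertex then closes up. Let K be the regular tiling with k triangles at each vertex. It is simply connected, so reflections assign a well-defined position on the sphere to each of its vertices. We may therefore draw all interfaces on K. For k ≤ 5 the tiling is finite, and for k ≥ 7 it tiles the hyperbolic plane.

### 3.1 TILING TRIANGLES

**Theorem 1.** *All regular orbits in the equilateral triangle are periodic if and only if ω is 2π/5, π/2, 2π/3 or 4π/5.*

*Proof.* For these four angles K is finite, so every interface closes, as found in [1].

Conversely, suppose that all regular orbits are periodic. By Lemma 1, the rotation of every island has finite order.

We first show that ω/π is rational. This is clear if κ = 0. If κ < 0, it holds because L, a rotation by ω, has finite order.

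If κ > 0, then RL and R²L² have finite order. By (5), both 1+κ and κ+κ² are twice the cosine of a rational multiple of π. Thus κ is an algebraic integer whose conjugates κ′ are real and satisfy κ′+κ′² ≤ 2. They all lie in [−2,1]. By Kronecker's theorem, an algebraic integer with all conjugates in [−2,2] is twice the cosine of a rational multiple of π.

Now write ω = 2πp/k in lowest terms. Then 2cos(2π/k) is a conjugate of κ. Since RL has finite order, 1 + 2cos(2π/k) ≤ 2, so k ≤ 6. As 1/6 < p/k < 1/2, the fraction is 1/5, 1/4, 1/3 or 2/5. ∎

The condition on RL is the Petrie polygon criterion for regular star polyhedra [13]. The last step also shows that **the zigzag island is round whenever k ≥ 7**.

### 3.2 THE TRIANGLE WITH ω = 4π/7

For this angle, an orbit just outside D leaves the zigzag, goes around a neighbouring vertex, and rejoins the same zigzag in K.

**Theorem 2.** *For ω = 4π/7 there is an open set, occupying more than 0.9% of the phase space, that meets no island. In particular the islands are not dense, and 𝓔 has positive area.*

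*Proof.* Put b = a − π/2. Then b ≈ 0.183 and r ≈ 0.643, so 0 < b < r. Define acute angles s, b\*, r\*, δ by

$$\tan s=\sin b\tan\frac\pi7,\quad \cos b^*=\cos b\cos s,\quad \cos r^*=\cos r\cos s,\quad \tan\delta=\frac{\tan s}{\sin r}.$$

They satisfy tan b / tan b\* = cos(π/7) and tan r / tan r\* = cos δ.

Take x in the annulus r < ρ < r\* about O, orthogonal to no $p_n$. Call n a *defect* if $(-1)^nx\cdot p_n<0$. By (6), the defects are the times at which φ + nθ visits a nonempty open arc contained in (−δ,δ). Since δ ≈ 0.145 and θ ≈ 1.852, any two defects differ by at least 3.

We follow the interface past a defect. Using σ, which exchanges L and R, we may assume that the defect is n = 0.

Measure angles at p₀ from the direction −c, which bisects the angle $p_{-1}p_0p_1$. The seven neighbours of p₀ in K are $p_{\pm1}$ at ±2π/7, $p_{\pm2}$ at ±6π/7, two vertices $q_\pm$ at ±10π/7, and a vertex q at 2π. The position of q is therefore

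$$q=\cos a\,p_0-\sin a\,c=-O_b .$$

Let (ρ′,φ′) be the polar coordinates of x about $O_b$. Since x·p₀ < 0 and b < r,

$$\frac{\cos\rho'}{\cos b}=x\cdot c+\tan b\;x\cdot p_0>x\cdot c+\tan r\;x\cdot p_0=\frac{\cos\rho}{\cos r}>\cos s .$$

Hence ρ′ < b\*, and q is negative.

The neighbours of q are the rotations of p₀ about $O_b$ by multiples of 2π/7. By (2), their products with x are

$$\sin b\cos\rho'-\cos b\sin\rho'\cos(\varphi'-2\pi j/7),\qquad j=0,\dots,6.$$

Because ρ′ < b\*, such a product can be non-positive only if φ′ is less than π/7 away from 2πj/7. This happens for at most one j, and it does happen for p₀. The other six neighbours of q, including $q_\pm$, are therefore positive.

Rule (1) now gives the edges

$$(p_{-2},p_{-1}),\ (p_{-2},p_0),\ (q_-,p_0),\ (q_-,q),\ \dots,\ (q_+,q),\ (q_+,p_0),\ (p_2,p_0),\ (p_2,p_1),$$

where the dots stand for four more edges at q. The interface is back on Z, and the three turns RLR have been replaced by LRL R⁵ LRL.

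Since defects are at least 3 apart, these replacements do not overlap. The whole interface is thus the zigzag with one detour at each defect.

Runs of five equal turns occur only in the middle of the detours, so the code determines the gaps between defects. A periodic code would make the set of defects periodic. But θ/π is irrational by subsection 3.1, so every arithmetic progression contains both defects and non-defects. The code is not periodic.

Let W be the open part of the annulus on which p₀, p₁, p₂ have signs +, −, +. It lies in the lune of (p₀,p₁) and meets no island. Its six images under the symmetries of the triangle are disjoint, since they have different pairs of entry and exit sides. The phase space has area 6a, so together they occupy a fraction at least

$$\Big(1-\frac{3\delta}{\pi}\Big)\frac{2\pi\cos r\,(1-\cos s)}{a}.$$

The formulas above give a < 1.76, cos r > 0.8, 1 − cos s > 0.0038 and δ < 0.146. The fraction therefore exceeds 0.009. ∎

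### 3.3 GENERIC TRIANGLES

For other angles we have no explicit detour, but we can still show that the islands leave orbits uncovered.

**Theorem 3.** *The set 𝓔 has positive linear measure, and hence Hausdorff dimension at least 1, in each of these cases:*

*(i) 2cos ω is not an algebraic integer;*

*(ii) ω/π is rational and ω is not one of the four angles of Theorem 1.*

*Proof of (i).* In both matrices (4), the coefficient of κ vanishes outside the third row and has last entry 1. The trace of any product of n of them is therefore a monic polynomial of degree n in κ with integer coefficients. A rotation of finite order has an algebraic integer as its trace, so a polygonal island would make κ an algebraic integer. All islands are thus round, and Lemma 2 applies to D. ∎

*Proof of (ii).* Here k ≥ 7, and we use the planarity of K.

**Step 1: Galois conjugation.** In the hyperboloid model, the vertices of the hyperbolic tiling K obey (3) with κ replaced by its conjugate κ′ = 2cos(2π/k). Write an orientation-preserving symmetry of K in the basis p₀, p₁, p₂. Its matrices on the sphere and on the hyperboloid are then Galois conjugate. So these symmetries act faithfully on the sphere, as a group Γ of rotations.

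It follows that polygonal islands give closed interfaces in K. Round islands give infinite interfaces, each invariant under a hyperbolic translation; we call these interfaces round. Two such translations share an axis exactly when their rotations do, since both conditions mean that they commute.

We also claim that

$$|O\cdot v|=\sin r\ \text{ only for the vertices } v=p_n.\tag{7}$$

The numbers O·v / sin r lie in ℤ[κ]. Their conjugates are the values of a linear function F on the hyperboloid with $F(p_n)=(-1)^n$. The sets F = ±1 are two curves equidistant from the axis of Z. The $p_n$ of each parity are spaced along one of these curves, one edge length apart. Any other point of these curves is less than an edge length from some $p_n$, so it is not a vertex. This proves (7).

**Step 2: clusters.** Call x *generic* if it is orthogonal to no vertex of K. Its interfaces are then disjoint simple curves, each dividing the plane in two. A *cluster* is a maximal connected set of vertices of one sign. The vertices along either side of an infinite interface form an infinite connected chain.

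Let U and U′ be distinct infinite clusters, and take a path from U to U′. Consider the interface through the edge by which the path leaves U for the last time. Every edge that this interface crosses has an end in U, so the path crosses it no further. It separates U from U′, and it cannot be closed, because both are infinite. Thus:

(∗) *U borders an infinite interface separating it from U′. If an edge joins U to U′, the interface through that edge is infinite.*

Next, Γ is infinite and contains rotations of order k about different axes, so it is dense in SO(3). Finitely many images of D under Γ therefore cover the sphere. Hence, for every x, one of finitely many copies of Z is an interface. By symmetry, every triangle of K lies within a bounded distance of an infinite interface.

**Step 3: a point of ∂D.** Suppose that 𝓔 has zero linear measure. There are countably many edges and countably many possible round interfaces. We can therefore choose a generic x₀ ∈ ∂D with two properties:

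- every interface of x₀ has a periodic code;
- x₀ lies on no boundary circle of a disc of a round interface, except for the circle ∂D.

The zigzag Z is an interface of x₀. Let U₊ and U₋ be the clusters of p₀ and p₁. Since Z stays near a hyperbolic line, both of its sides contain triangles arbitrarily far from it. By Step 2, each side contains another infinite interface, and hence infinite clusters of both signs.

By (∗), U₊ and U₋ border infinite interfaces Z₊ and Z₋ different from Z. Both are round. The disc of each either contains x₀ in its interior or equals D.

**Step 4: x₀ is interior to both discs.** For x near x₀, the interfaces Z₊ and Z₋ persist. So do finite paths of constant sign joining p₀ and p₁ to them. For generic x near x₀, both p₀ and p₁ then lie in infinite clusters, and by (∗) the interface through (p₀,p₁) is infinite.

Polygonal islands are open and give closed interfaces, so none meets this neighbourhood of x₀. Lemma 2 gives a contradiction.

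**Step 5: one of the discs is D.** The two possibilities are symmetric, so suppose it is the disc of Z₊. By Step 1, Z₊ has the same hyperbolic axis as Z. The chain C of its negative vertices lies on the positive side of Z.

By Lemma 1 and (7), O·v < −sin r on C, and only finitely many values occur. Hence C is negative for every x in some disc D′ about O of radius between r and π/2. The isometry σ acts on K as a glide reflection along Z. The chain σC lies on the other side of Z and is positive throughout D′.

Take a generic x in D′ outside the closure of D. By (∗), an infinite interface Y separates C from σC. It is confined between these chains, and so stays near the axis of Z.

Suppose that Y has a periodic code. It is then round, with the same axis as Z. Its disc is centred at O and contains x, so its radius exceeds r. Thus Y and σ⁻¹Y are interfaces of x₀, and Y differs from Z₊, Z and σZ₊.

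These four disjoint curves join the two ends of the axis. So Y runs either between Z₊ and Z, or between Z and σZ₊. Accordingly, either Y or σ⁻¹Y separates Z₊ from Z. This is impossible, because both border the connected cluster U₊.

Hence Y has a non-periodic code for almost every x in an annulus. As K has countably many edges, 𝓔 has positive area. This is again a contradiction. ∎

### 3.4 NON-EQUILATERAL TRIANGLES

The detour of subsection 3.2 used two directions at a vertex that differ by 2π in the unfolding. The same feature is present in every triangle ABC with angle 2π/3 at B. Let 𝒯 be the family of such triangles whose angles α at A and γ at C satisfy

$$\frac\pi2<\alpha,\gamma<\frac{2\pi}3,\qquad \frac12<\frac{\cos\alpha}{\cos\gamma}<2 .$$

This is a connected open set of parameters, with the tetrahedral triangle on its boundary.

**Theorem 4.** *(i) If a triangle in 𝒯 has exactly one of α/π and γ/π rational, some nonempty open subset of its phase space meets no island.*

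*(ii) For a residual set of parameters in 𝒯 there are infinitely many round islands, with unbounded periods.*

*Proof.* By the law of cosines for angles, b₁ = |AB| − π/2 and b₂ = |BC| − π/2 are positive. The side AC faces the largest angle, so d = |AC| − π/2 exceeds both.

Consider a trajectory crossing a copy of AC. Call the right end of this edge the *pivot*, and set i = 1 or 2 according as the pivot is a copy of A or of C. Let V be the copy of B ahead, and let −c be the unit tangent at V pointing to the pivot. We record the state (i,x), with x written in the frame (V, c, V×c).

The pivot is at $-O_{b_i}$. Let Δᵢ be the open disc of radius d about $O_{b_i}$. For x ∈ Δᵢ, the pivot is negative and all its neighbours at distance |AC| are positive.

If x ∈ Δᵢ and x·V > 0, the trajectory turns RR and reaches the next copy of AC at the same pivot. In the new frame its pole is Tᵢx. Here T₁ and T₂ are rotations about $O_{b_1}$ and $O_{b_2}$ by 2α and 2γ. We orient the polar angles φᵢ about these points so that Tᵢ increases φᵢ.

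If x ∈ Δ₁ ∩ Δ₂ and x·V < 0, the trajectory turns LRL through three triangles at V. Their angles at V add up to 2π. The new pivot is therefore of the other type and again lies in the direction −c. The trajectory arrives where RR would have taken the state (3−i, x).

Under these conditions the dynamics is

$$(i,x)\mapsto\begin{cases}(i,\ T_ix),& x\cdot V>0,\\ (3-i,\ T_{3-i}\,x),& x\cdot V<0.\end{cases}\tag{8}$$

If Tᵢ has finite order Nᵢ, then (2) gives

$$(T_i^jc)\cdot V>0\qquad(0<j<Nᵢ).\tag{9}$$

These inequalities persist when c is replaced by a nearby point and the angles are changed slightly.

(i) Say T₁ has order N₁ and T₂ has infinite order. Take x in a thin annulus just outside the circle of radius b₂ about $O_{b_2}$. The points of this annulus with x·V < 0 are close to c. By (8) and (9), such a state (2,x) passes through (1,T₁x), …, (1,x) and then reaches (2,T₂x).

The orbit thus follows the irrational rotation T₂ and makes a detour at each visit to a short open arc. The code displays these detours. As in Theorem 2, no regular point of the annulus has a periodic code.

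(ii) Fix N. Consider the parameters (α₀,γ₀) with α₀ ≠ γ₀ for which T₁ and T₂ have finite orders N₁, N₂ > N. They are dense in 𝒯, and they satisfy b₁ ≠ b₂.

Take z near c, with z·V < 0, outside the plane of V and c. Let z′ be its mirror image in that plane. The angles φᵢ(z) depend smoothly on z, α and γ, and vanish identically when z = c. By the implicit function theorem, the equations

$$N_1(\alpha-\alpha_0)=-\varphi_1(z),\qquad N_2(\gamma-\gamma_0)=\varphi_2(z)$$

have a solution (α,γ) that tends to (α₀,γ₀) as z → c.

For this triangle $T_1^{N_1}z=z'$ and $T_2^{N_2}z'=z$. By (8) and (9), the state (2,z) is periodic. Its code contains the letter L and a run of 2N₁−2 letters R, so its least period exceeds N.

The rotation $G=T_2^{N_2}T_1^{N_1}$ of this orbit is a product of two nontrivial rotations with different axes, so G is not the identity. Its fixed point z moves continuously with the parameters, and the finitely many strict inequalities defining the orbit persist. Orbits of this kind with period greater than N therefore exist on an open dense subset of 𝒯.

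The trace of G is analytic on 𝒯. It equals 3 at (α₀,γ₀) and is smaller at (α,γ), so it is not constant. Hence G has finite order only on a meagre set. Intersect the open dense sets over all N, and remove these meagre sets for the countably many pairs (N₁,N₂) used. Lemma 1 then gives the claim. ∎

## 4 CONCLUSIONS

The four completely periodic equilateral triangles of Spina and Saraceno are the only ones. The covering of phase space by islands fails in every other rational equilateral triangle and in all but countably many irrational ones. For ω = 4π/7 it fails on an open set, so it cannot be restored by ignoring sets of zero area or by taking closures. Islands of unbounded period do exist in the generic triangle of the family 𝒯.

Three questions remain open. Theorem 3 omits the countably many irrational ω/π for which 2cos ω is an algebraic integer. We have not shown that 𝓔 has positive area for typical ω. We have also not shown that any equilateral triangle has infinitely many islands.
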